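\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\kl}{\langle}
\newcommand{\kr}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\sub}[2]{\medskip\noindent{\bf #1.\quad #2}\par\nobreak}

\begin{document}

\title{Ground state broadening for zwitters beyond the mean field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zwitters are particles that evolve by a mixture of the quantum and the classical law, with classical weight $\sin^2\gamma$. The energy width of their ground state has been estimated so far in a mean field approximation. We prove lower bounds on the width and the energy shift for all states that stay close to the quantum ground state. For every regular unharmonic potential the leading coefficient lies strictly above the mean field value. It is exact for quartic potentials and for a class of even convex potentials in one dimension, for which we construct static states. For hydrogen with a point nucleus the width does not tend to zero with $\gamma$. It exceeds $1$~eV for every $\gamma\neq0$. For a nucleus of small radius $R$ and $\gamma\to0$ it is at least $(\sqrt{21}/2)(a/R)^{3/2}\sin^2\gamma$ times the binding energy, to leading order in $R$ over the Bohr radius $a$. For the proton this is more than six orders of magnitude above the previous estimate.
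\end{abstract}

\maketitle

\section{Introduction}

A quantitative test of quantum mechanics needs a neighboring theory with a small parameter, and a reliable prediction of that theory. Wetterich has proposed such a theory in the language of classical statistics \cite{W1,W2}. A particle is described by a real wave function $\psi_C(z,p)$ in phase space, whose square is a probability density. It evolves with the generator
\be\label{1}
H_\gamma=\cos^2\gamma\,H_W+\sin^2\gamma\,H_L,\qquad 0\leq\gamma\leq\pi/2.
\ee
Here $H_W$ generates the quantum evolution in the form of Wigner and Moyal \cite{WM}, and $H_L$ generates the Liouville evolution. Particles with intermediate $\gamma$ are called zwitters.

The central prediction of ref.~\cite{W1} is that the zwitter ground state has an energy width $\Delta E$, and a mean energy that lies above the quantum value $E_0$ by some $\delta E$. For the Coulomb potential the estimates are
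\be\label{2}
\frac{\Delta E}{|E_0|}=2\bar f\sin^2\gamma,\qquad \frac{\delta E}{|E_0|}=\bar f^2\sin^4\gamma,
\ee
with $1\leq\bar f\leq5$. The bound on $\gamma$ proposed there rests on the first relation. The calculation replaces the classical part of the evolution by a state dependent effective potential. It does not control the error of this mean field approximation, and it does not establish that a static ground state exists.

What is left out can be seen after a Fourier transform in $p$. The Liouville equation then describes a quantum particle coupled to a mirror copy \cite{W1,Elze,W3}. Elze has stressed that this coupling threatens the stability of the ground state \cite{Elze}. Recently the purely classical case has been developed further in ref.~\cite{W3}, where a hydrogen subsystem is obtained from a different choice of observables. Other work interpolates by rescaling $\hbar$ \cite{Bon}, or studies energy and consistency for generalized Moyal brackets \cite{PK,JTD,HK}. We know of no treatment of the zwitter ground state that goes beyond refs.~\cite{W1,W2}.

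In this paper we keep the evolution law and the observables of ref.~\cite{W1} and remove the approximation. For regular potentials in any dimension we prove
\be\label{3}
\liminf_{\gamma\to0}\frac{\delta E}{\sin^4\gamma}\geq\sigma_1,\qquad
\liminf_{\gamma\to0}\frac{\Delta E^2}{\sin^4\gamma}\geq\sigma_2,
\ee
with explicit coefficients $\sigma_s$. The bounds hold for all states that remain close to the quantum ground state, static or not. For every unharmonic potential they exceed the mean field values, because particle and mirror particle become entangled. For two classes of potentials in one dimension we construct exactly static states that attain both bounds.

For hydrogen the powers of $\gamma$ change. The coupling to the mirror particle is singular when the two sit at opposite sides of the nucleus, and the mean field averages over this singularity. For a point nucleus we find
\be\label{4}
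\Delta E>|E_0|/12\qquad\text{for all }\gamma\neq0,
\ee
and $\delta E$ is at least of the order $\sin^2\gamma$ instead of $\sin^4\gamma$. For an extended nucleus we obtain bounds that are uniform in $\gamma$ and the nuclear radius.

Sect.~\ref{s2} defines the states under consideration and reduces the problem to a static equation. Sect.~\ref{s3} derives eq.~\eqref{3}, and sect.~\ref{s4} constructs the states that attain it. The Coulomb potential is treated in sect.~\ref{s5}, and sect.~\ref{s6} concludes. Two calculations are placed in appendices.

\section{Low energy states of zwitters}\label{s2}

\sub{1}{Particle and mirror particle}
We set $\hbar=m=1$ and $\ep=\sin^2\gamma$. In $d$ dimensions the position basis of ref.~\cite{W1} is given by
\ba
\psi(x,y)&=&\int\frac{d^dp}{(2\pi)^d}\,e^{ip\cdot r}\psi_C(z,p),\nn\\
z&=&(x+y)/2,\qquad r=x-y.
\ea
We use the pairs $(x,y)$ and $(z,r)$ interchangeably. The function $\psi$ is a unit vector in $L^2(\mathbb R^{2d})$. Reality of $\psi_C$ means
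\be\label{real}
\psi(x,y)=\psi^*(y,x).
\ee
Quantum observables act on $x$. The energy is $H_Q=-\frac12\nabla_x^2+V(x)$, and a tilde denotes the same operator acting on the mirror coordinate $y$. With $H_W=H_Q-\tilde H_Q$, eq.~\eqref{1} becomes
\ba\label{H}
H_\gamma&=&H_W+\ep\Delta=-\nabla_z\cdot\nabla_r+U,\\
\Delta&=&r\cdot\nabla V(z)-V(x)+V(y),\nn\\
U&=&(1-\ep)\big(V(x)-V(y)\big)+\ep\,r\cdot\nabla V(z).\nn
\ea

We call $V$ {\em regular} if it is continuously differentiable and bounded below, $V$ and $\nabla V$ grow at most polynomially, and the bottom $E_0$ of the spectrum of $H_Q$ is an isolated eigenvalue. Then $H_Q$ is essentially self-adjoint on smooth functions of compact support, and so is $H_W$. The ground state $\psi_0$ is unique, positive and exponentially decaying \cite{RS,Ag}. We denote the projector on $\psi_0$ by $\Pi$ and the gap above $E_0$ by $E_g$, and define
\be
A=H_Q-E_0,\qquad \Psi_0=\psi_0(x)\psi_0(y).
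\ee
``Unharmonic'' means that $V$ is not a polynomial of degree two or less.

A {\em state} is a normalized $\psi(t)$, $t\geq0$, which is continuous in $L^2$, obeys eq.~\eqref{real}, and solves
\be\label{weak}
i\partial_t\kl\phi,\psi\kr=\kl H_\gamma\phi,\psi\kr
\ee
for all smooth test functions $\phi$ of compact support. For the singular Coulomb potential we only use test functions that vanish near $x=0$, $y=0$ and $z=0$. Our results therefore do not depend on the choice of a self-adjoint extension of $H_\gamma$.

\sub{2}{Energy shift and width}
We characterize a state by
\ba\label{def}
q&=&\sup_t\,\kl1-\Pi\kr,\qquad \delta E=\sup_t\,\kl A\kr,\nn\\
\Delta E^2&=&\sup_t\big(\kl A^2\kr-\kl A\kr^2\big),
\ea
where $\Delta E=\infty$ if $\kl A^2\kr$ diverges. For static states the suprema can be dropped. The same holds for the ``coarse grained static states'' of ref.~\cite{W1}, for which only the reduced density matrix in $x$ is constant. In both cases $\delta E$ and $\Delta E$ are the quantities of eq.~\eqref{2}.

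The Schwarz inequality gives $\kl A\kr^2\leq q\kl A^2\kr$. Together with $A\geq E_g(1-\Pi)$ this implies
\be\label{qb}
\kl A^2\kr\leq\frac{\Delta E^2}{1-q},\quad q\leq\frac{\delta E}{E_g},\quad q(1-q)\leq\frac{\Delta E^2}{E_g^2}.
\ee
We speak of a {\em low state} if the excitation probability obeys $q\leq1/4$. This includes every state with $\delta E\leq E_g/4$, and hence any candidate for a ground state near the quantum one.

\sub{3}{Reduction to a static equation}
For $s=1,2$ we introduce
\be
\|\chi\|^2_{(s)}=\tfrac12\kl\chi,(A^s+\tilde A^s)\chi\kr.
\ee
For $\chi$ orthogonal to $\Psi_0$ this is at least $E_g^s\|\chi\|^2/2$. For a state, eq.~\eqref{real} gives $\|\psi\|^2_{(s)}=\kl A^s\kr$.

The overlap $\kl\Psi_0,\psi(t)\kr$ is real and continuous. Its square is at least $1-2q$, since $\Pi\tilde\Pi\geq\Pi+\tilde\Pi-1$. For a low state it cannot change sign, and we take it positive. The time average
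\be\label{av}
\bar\psi_T=\frac1T\int_0^Tdt\,\psi(t)
\ee
therefore has an overlap $\alpha\geq\sqrt{1-2q}$ with $\Psi_0$. It obeys $\|\bar\psi_T\|_{(s)}^2\leq\sup_t\kl A^s\kr$ by convexity. Eq.~\eqref{weak} shows that $\kl H_\gamma\phi,\bar\psi_T\kr=O(1/T)$.

We take a weak limit of $\bar\psi_T$ along a sequence $T\to\infty$, which preserves both inequalities. Dividing the limit by its overlap, we write it as $\Psi_0+\chi$, with $\chi$ orthogonal to $\Psi_0$. In view of $H_W\Psi_0=0$, every low state thus yields a solution of
\be\label{static}
\kl H_\gamma\phi,\chi\kr=-\ep\kl\phi,\Delta\Psi_0\kr\quad\text{for all }\phi,
\ee
such that
\ba\label{red}
\delta E&\geq&(1-2q)\,\|\chi\|^2_{(1)},\nn\\
\Delta E^2&\geq&(1-q)(1-2q)\,\|\chi\|^2_{(2)}.
\ea
Lower bounds now follow from suitable choices of $\phi$.

\section{Ground state broadening for regular potentials}\label{s3}

\sub{1}{General lower bound}
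Let $\chi_1$ be the solution of
\be\label{chi1}
H_W\chi_1=-\Delta\Psi_0
\ee
that is orthogonal to the kernel of $H_W$. We define $\sigma_s=\|\chi_1\|^2_{(s)}$, and $\sigma_s=\infty$ if there is no square integrable solution. Consider a discrete spectrum with real eigenfunctions $\psi_n$, and put $\Delta_{nm}=\kl\psi_n(x)\psi_m(y),\Delta\Psi_0\kr=-\Delta_{mn}$. If these elements vanish for $E_n=E_m$, as they do for a nondegenerate spectrum, one has
\be\label{sigma}
\sigma_s=\sum_{E_n\neq E_m}\frac{(E_n-E_0)^s\,\Delta_{nm}^2}{(E_n-E_m)^2}.
\ee

{\em For every regular unharmonic potential there is a constant $c>0$ such that all low states, for all $\gamma$, obey $\delta E\geq c\,\ep^2$ and $\Delta E\geq c\,\ep$. Every family of low states with $\gamma\to0$ obeys eq.~\eqref{3}.}

For the first assertion we use the identity of distributions
\be\label{mixed}
\partial_{x_i}\partial_{y_j}\Delta=\tfrac14\,r\cdot\nabla\partial_i\partial_jV(z).
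\ee
It shows that $\Delta\neq0$ for unharmonic $V$. We fix a test function with $\kl\phi,\Delta\Psi_0\kr\neq0$. Since $\|H_\gamma\phi\|$ is bounded uniformly in $\gamma$, eq.~\eqref{static} bounds $\|\chi\|$ from below by a constant times $\ep$. The assertion follows from eq.~\eqref{red}.

For the second assertion, suppose that one of the lower limits in eq.~\eqref{3} has a finite value $L$, and choose a sequence of states that realizes it. By eq.~\eqref{qb} one has $q\to0$. By eq.~\eqref{red} the vectors $\chi/\ep$ are bounded in the corresponding norm $\|\cdot\|_{(s)}$, and hence in $L^2$. A subsequence converges weakly to some $\chi'$ with $\|\chi'\|^2_{(s)}\leq L$. Dividing eq.~\eqref{static} by $\ep$ and taking the limit gives
\be
\kl H_W\phi,\chi'\kr=-\kl\phi,\Delta\Psi_0\kr.
\ee
Since $H_W$ is essentially self-adjoint on the test functions, $\chi'$ solves eq.~\eqref{chi1}. It differs from $\chi_1$ by an element of the kernel. The projector on this kernel commutes with $A$ and $\tilde A$, so that $L\geq\|\chi'\|^2_{(s)}\geq\sigma_s$.

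\sub{2}{Entanglement with the mirror particle}
To leading order the effective potential of ref.~\cite{W1} is $V+\ep W$, with
\be
W(x)=\int d^dy\,\Delta(x,y)\psi_0^2(y),\qquad\kl W\kr_0=0.
\ee
Here $\kl\cdot\kr_0$ is the average in the state $\psi_0$. The ground state of this potential has the width $\Delta E^2=\ep^2\kl W^2\kr_0$ to leading order. This amounts to keeping only the terms $m=0$ in eq.~\eqref{sigma}.

For a comparison we write $\Delta=W(x)-W(y)+\Delta_c$. After multiplication with $\Psi_0$ the three terms lie in orthogonal subspaces, in which the particle alone, the mirror particle alone, or both are excited. These subspaces are invariant under $A$ and $\tilde A$. The first two terms give the mean field values of $\sigma_s$. For the third we use $A^2+\tilde A^2\geq H_W^2$ and obtain
\be\label{mf}
\sigma_2\geq\kl W^2\kr_0+\tfrac12\|\Delta_c\Psi_0\|^2.
\ee
By eq.~\eqref{mixed}, $\Delta_c$ vanishes only for harmonic potentials. {\em For every regular unharmonic potential the mean field approximation therefore misses a positive contribution to $\sigma_1$ and $\sigma_2$.} The neglected entanglement changes the reduced density matrix only in order $\ep^2$, as argued in ref.~\cite{W1}. This is, however, the leading order of $\delta E$ and $\Delta E^2$.

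As an illustration we take $V=x^2/2+\lambda x^4/24$, for which $\Delta=-\lambda zr^3/24$. To lowest order in $\lambda$, and in units of $-\lambda/24$, the nonzero elements with $n>m$ are $\Delta_{20}=3\sqrt2/4$ and $\Delta_{40}=-\Delta_{31}=\sqrt6/4$. One finds $\sigma_2=13\lambda^2/3072$, while the mean field value is $8\lambda^2/3072$.

\section{Static zwitter states}\label{s4}

The bounds \eqref{3} cannot be improved. We show this for two classes of potentials in one dimension.

(i) $V$ is smooth and even, with $V''\geq\omega^2>0$. The function $V''$ grows at most polynomially, and $|V^{(k)}|\leq C_kV''$ for all $k\geq3$. All even polynomials with positive second derivative are of this type.

(ii) $V$ is a polynomial of degree four with positive leading coefficient. This includes asymmetric double wells.

For both classes the spectrum of $H_Q$ is discrete and nondegenerate. The eigenfunctions belong to the Schwartz space ${\cal S}$ of smooth functions that decay, with all derivatives, faster than any power.

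{\em For these potentials static states in ${\cal S}$ exist for every $\gamma<\pi/2$. The coefficients $\sigma_s$ are finite, and a family of static states obeys, for $\gamma\to0$,}
\ba\label{exact}
\delta E&=&\big(\sigma_1+o(1)\big)\sin^4\gamma,\nn\\
\Delta E^2&=&\big(\sigma_2+o(1)\big)\sin^4\gamma.
\ea

\sub{1}{Even convex potentials}
A perturbation series in $\ep$ is not sufficient for this purpose, since $\Delta$ is unbounded and no convergence is guaranteed. We use instead that $H_\gamma f=g$ is a hyperbolic equation in $z$ and $r$, which can be integrated from the line $r=0$.

In appendix A we construct for class (i) a linear map $S_\ep$. It takes real $g\in{\cal S}$ that are odd in both $z$ and $r$ to real functions in ${\cal S}$ that are even in both, such that
\be\label{S}
H_\gamma S_\ep g=g,\qquad (S_\ep g)(z,0)=0.
\ee
Every seminorm of $S_\ep g$ is bounded by finitely many seminorms of $g$, uniformly for $0\leq\ep\leq1$.

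Now $\Psi_0$ is even and $\Delta$ is odd in both variables. Hence $\Psi_0-\ep S_\ep\Delta\Psi_0$ is annihilated by $H_\gamma$ and obeys eq.~\eqref{real}. It does not vanish, since it equals $\psi_0^2(z)$ for $r=0$. After normalization it is a static state for any $\gamma$.

For small $\gamma$ we use the freedom to add a finite real combination $K=\sum_{n\leq N}k_n\psi_n(x)\psi_n(y)$. It is even in $z$ and $r$ and obeys $H_WK=0$. We define
\ba\label{exp}
\Psi_1&=&-S_0\Delta\Psi_0+K,\nn\\
\psi&=&\Psi_0+\ep\Psi_1-\ep^2S_\ep\Delta\Psi_1.
\ea
Eq.~\eqref{S} gives $H_W\Psi_1=-\Delta\Psi_0$ and $H_\gamma\psi=0$ exactly. The last term is $O(\ep^2)$ in ${\cal S}$.

\sub{2}{Quartic potentials}
For a polynomial of degree at most four, in any dimension, the Taylor series of $V(x)-V(y)$ ends with the third derivative. With $\kappa=\cos\gamma$ this implies
\ba\label{quartic}
U&=&r\cdot\nabla V(z)+\frac{\kappa^2}{24}(r\cdot\nabla)^3V(z)\nn\\
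&=&\frac{V(x')-V(y')}{\kappa},\qquad x',y'=z\pm\frac{\kappa r}{2}.
\ea
The Hamiltonian separates,
\be
H_\gamma=\frac{h_\kappa(x')-h_\kappa(y')}{\kappa},\qquad h_\kappa=-\frac{\kappa^2}{2}\nabla^2+V.
\ee
This is the evolution with rescaled $\hbar$, which is mentioned as an alternative interpolation in ref.~\cite{W1} and studied in ref.~\cite{Bon}. For quartic potentials it coincides with the mixture \eqref{1}.

In particular, $h_\kappa(x')$ is a conserved energy. It equals $P_\beta^2/2+V(X_\beta)$ for the ``sharpened observables'' of ref.~\cite{W1}, with $\cos^2\beta=\cos\gamma$. It lies outside the ansatz from which the absence of a conserved energy was inferred there. Appendix B shows that in one dimension no other potential has such an energy.

For class (ii) the eigenfunctions $\varphi_{n,\kappa}$ of $h_\kappa$ give static wave functions
\be
K_{n,\kappa}=\varphi_{n,\kappa}(x')\,\varphi_{n,\kappa}(y').
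\ee
Near $\kappa=1$ the $h_\kappa$ form an analytic family with common domain, so that $\varphi_{n,\kappa}$ is analytic in $\kappa$ as a vector in $L^2$ \cite{Sim}. Multiplying the eigenvalue equation by $x^{2k}\varphi^*_{n,\kappa}$ and integrating bounds all moments locally uniformly for complex $\kappa$, since ${\rm Re}\,\kappa^2>0$ and $V\to\infty$. The equation then bounds all derivatives. By Cauchy's formula the dependence on $\kappa$ is analytic in ${\cal S}$ as well. It follows that
\be
\psi=K_{0,\kappa}+\ep\sum_{n\leq N}k_nK_{n,\kappa}=\Psi_0+\ep\Psi_1+O(\ep^2)
\ee
in ${\cal S}$. The first order of $H_\gamma\psi=0$ is again $H_W\Psi_1=-\Delta\Psi_0$, and $\Psi_1$ again contains an arbitrary $K$.

\sub{3}{Exact width for small $\gamma$}
The kernel of $H_W$ is spanned by the products $\psi_n(x)\psi_n(y)$. For both classes we can therefore choose the $k_n$ such that
\be
\Psi_1=\chi_1+\sum_{n>N}d_n\psi_n(x)\psi_n(y),
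\ee
with $d_n$ independent of $N$. Since $\Psi_1\in{\cal S}$, the quantities $\sigma_s$ and $\sum_n(E_n-E_0)^sd_n^2$ are finite. The normalized static state obeys
\be
\kl A^s\kr=\ep^2\Big(\sigma_s+\sum_{n>N}(E_n-E_0)^sd_n^2\Big)+O(\ep^3),
\ee
while $\kl A\kr^2=O(\ep^4)$. Letting $N$ grow sufficiently slowly as $\ep\to0$ proves eq.~\eqref{exact}. In view of eq.~\eqref{3}, this family minimizes both the mean energy and the width to leading order. It is a zwitter ground state in the sense of ref.~\cite{W1}, to this order in the energy, and it is exactly static.

\section{Coulomb potential}\label{s5}

In this section $d=3$ and the Bohr radius is set to one. For $V=-1/|x|$ one has $E_0=-1/2$, $E_g=3/8$ and $\psi_0=e^{-|x|}/\sqrt\pi$. The coupling contains the term $z\cdot r/|z|^3$, which is not square integrable at $z=0$.

We denote by $H^s$ the Sobolev space of functions with $s$ square integrable derivatives. The domain of $H_Q$ is $H^2(\mathbb R^3)$. We will use that a function $\chi\in H^2(\mathbb R^6)$ depends continuously on $z$ as an element of $L^2(d^3r)$, with
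\be\label{sob}
\sup_z\|\chi(z,\cdot)\|\leq C\|\chi\|_{H^2}.
\ee
This is the three-dimensional Sobolev inequality in the variable $z$.

\sub{1}{Point nucleus}
{\em For every $\gamma\neq0$ and every low state of the hydrogen atom,}
\be\label{point}
\Delta E\geq\sqrt{(1-q)(1-2q)}\;\frac{|E_0|}{7}>\frac{|E_0|}{12}.
\ee
{\em This remains true if the suprema in eq.~\eqref{def} are restricted to an arbitrarily short time interval.}

We may assume that $\Delta E$ is finite on the interval $[0,T]$. Then the average $\bar\psi=\bar\psi_T$ of eq.~\eqref{av} belongs to $H^2(\mathbb R^6)$, and $H_W\bar\psi$, $V(x)\bar\psi$ and $V(y)\bar\psi$ are square integrable. Away from the singular sets one has $H_\gamma\bar\psi=i[\psi(T)-\psi(0)]/T$, which is square integrable too. For any $\ep\neq0$ this forces
\be
\int\frac{d^3z}{|z|^4}\int d^3r\,(\hat z\cdot r)^2|\bar\psi(z,r)|^2<\infty,
\ee
where $\hat z=z/|z|$. Restrict $r$ to a ball. For $z\to0$ the angular average of the inner integral then tends to $\frac13\int d^3r\,r^2|\bar\psi(0,r)|^2$. Since $\int d^3z/|z|^4$ diverges at the origin, this limit must be zero. We conclude that
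\be\label{node}
\bar\psi(x,-x)=0\quad\text{for almost all }x.
\ee
This condition does not contain $\gamma$, and $\Psi_0$ violates it. It remains to estimate the width that is needed to satisfy it.

Using eq.~\eqref{real} we decompose
\be
\bar\psi=\alpha\Psi_0+u(x)\psi_0(y)+\psi_0(x)u^*(y)+\xi(x,y),
\ee
where $u$ is orthogonal to $\psi_0$, and $\xi$ is orthogonal to $\psi_0$ in each variable. Then
\be
\|A\bar\psi\|^2=\|Au\|^2+\|A\xi\|^2,\qquad\|\tilde A\xi\|=\|A\xi\|.
\ee
We multiply eq.~\eqref{node} by $8\pi\psi_0^2(x)$ and integrate. With $\int\psi_0^4=1/(8\pi)$ this yields
\be\label{alpha}
\alpha\leq16\pi|\kl\psi_0^3,u\kr|+\sqrt{8\pi}\,\|\tau\|,\quad\tau(x)=\xi(x,-x).
\ee
For the first term we use $\|u\|\leq\frac83\|Au\|$ and
\be
\|(1-\Pi)\psi_0^3\|^2=\frac1{27\pi^2}-\frac1{64\pi^2}=\frac{37}{1728\pi^2}.
\ee
It is therefore at most $\sqrt{39}\,\|Au\|$.

For the second term we need a bound on $B=1-\nabla^2$. The identity $\nabla\cdot\hat x=2/|x|$ gives the familiar inequality $\kl v,v/|x|\kr\leq\|\nabla v\|\,\|v\|$, and hence
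\be
2\kl v,Av\kr\geq(\|\nabla v\|-\|v\|)^2.
\ee
For $v$ orthogonal to $\psi_0$ one also has $\|v\|^2\leq\frac83\kl v,Av\kr$, so that
\ba\label{twelve}
\kl v,Bv\kr&\leq&\Big[\big(\sqrt{8/3}+\sqrt2\big)^2+\tfrac83\Big]\kl v,Av\kr\nn\\
&\leq&12\kl v,Av\kr.
\ea
The Fourier transform of $\tau$ is $\hat\tau(k')=\int_k\hat\xi(k,k-k')$, with $\int_k=\int d^3k/(2\pi)^3$. We apply the Schwarz inequality with the weight $(1+k^2)(1+(k-k')^2)$. The integral of the inverse weight is at most $\int_k(1+k^2)^{-2}=1/(8\pi)$. Using eq.~\eqref{twelve} in each variable one arrives at
\be
8\pi\|\tau\|^2\leq\kl\xi,B\tilde B\xi\kr\leq144\kl\xi,A\tilde A\xi\kr\leq144\|A\xi\|^2.
\ee
Eq.~\eqref{alpha} now gives
\be
\alpha\leq\sqrt{39}\,\|Au\|+12\|A\xi\|\leq14\|A\bar\psi\|.
\ee
With $\alpha^2\geq1-2q$, $\|A\bar\psi\|^2\leq\Delta E^2/(1-q)$ and $|E_0|=1/2$ this proves eq.~\eqref{point}.

For a zwitter prepared in the quantum ground state, $\psi(0)=\Psi_0$, the width is even unbounded on every initial time interval. Otherwise $\bar\psi_T$ would be bounded in $H^2$ for $T\to0$. It would converge weakly to $\Psi_0$ in this space, and $\Psi_0$ would inherit the condition \eqref{node}.

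\sub{2}{Extended nucleus}
We next spread the nuclear charge with a density $R^{-3}n(x/R)$. Here $n\geq0$ is bounded, spherically symmetric, supported in the unit ball and normalized to one. The value $R=0$ stands for the point nucleus. The quantities $E_0$, $\psi_0$ and $A$ now refer to the resulting potential $V_R$.

{\em There are constants $c,R_0>0$ such that, for $0\leq R\leq R_0$ and $\gamma\neq0$, all low states obey}
\be\label{uniform}
\delta E\geq\frac{c\,\ep^2}{\ep+R},\qquad \Delta E\geq\frac{c\,\ep}{\ep+R^{3/2}}.
\ee
{\em For fixed shape $n$, and $R\to0$ with $\ep/R^{3/2}\to0$, one has}
\be\label{asym}
\liminf\frac{R^{3/2}\Delta E}{\ep}\geq\frac{\sqrt{7\pi}}2\|n\|\geq\frac{\sqrt{21}}4.
\ee

Newton's theorem gives $|V_R|\leq1/|x|$ and $|\nabla V_R|\leq1/|x|^2$, with $V_R=V_0$ for $|x|\geq R$. Thus $\|V_R-V_0\|=O(\sqrt R)$, and $H_Q$ converges for $R\to0$ as an operator from $H^2$ to $L^2$. The gap tends to $3/8$, and $\psi_0$ converges in $H^2$ and hence uniformly. For small $R$ and $\chi$ orthogonal to $\Psi_0$ it follows that $\|\chi\|_{H^s}\leq C\|\chi\|_{(s)}$. Here and below $C$ is independent of $R$, $\ep$ and the scale $\rho$ that we introduce next.

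We probe eq.~\eqref{static} at a small length $\rho\geq R$, using $\zeta=z/\rho$. For a fixed real test function $\Phi(\zeta,r)$ we define
\be
\phi=\rho^{-5/2}\nabla_\zeta^2\Phi,\qquad\Theta=\nabla_\zeta\cdot\nabla_r\Phi.
\ee
The terms $V(x)\phi$ and $V(y)\phi$ are harmless. Since $1/|x|$ is locally square integrable, their norm in $L^2(d^3r)$ is at most $C\rho^{-5/2}$ for each $z$, and they vanish for $|z|>C\rho$.

We first evaluate the right hand side of eq.~\eqref{static}. For $\rho\to0$ the function $\Psi_0(\rho\zeta,r)$ tends to $e^{-|r|}/\pi$, uniformly on the support of $\Phi$. We note
\be
\frac{r\,e^{-|r|}}\pi=\nabla F,\quad F=-\frac{1+|r|}{\pi}e^{-|r|},\quad\|F\|^2=\frac7\pi.
\ee
With $v(\zeta)=\rho V_R(\rho\zeta)$ one obtains, uniformly in $R\leq\rho$,
\ba\label{J}
&&\kl\phi,\Delta\Psi_0\kr=\rho^{-3/2}\big(J+o(1)\big),\\
&&J=\int\nabla_\zeta^2\Phi\;\nabla v\cdot\nabla F=\int\Theta\,F\,\nabla^2v.\nn
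\ea
The integrals extend over $\zeta$ and $r$, and $\nabla^2v$ is $4\pi$ times the rescaled charge density.

For the left hand side we write the kinetic term with the help of $\Theta_\rho=\rho^{-3/2}\Theta(z/\rho,r)$, which has the same norm as $\Theta$,
\ba
-\nabla_z\cdot\nabla_r\phi&=&-\nabla_z^2\Theta_\rho=4(A+\tilde A)\Theta_\rho\\
&&+4\big[\nabla_r^2-V(x)-V(y)+2E_0\big]\Theta_\rho.\nn
\ea
The first part contributes at most $8\|\Theta\|\,\|\chi\|_{(2)}$ to $\kl H_\gamma\phi,\chi\kr$. For all other terms we integrate the norm in $L^2(d^3r)$ over $z$ and use eq.~\eqref{sob}. This integral is $O(\rho^{3/2})$ for the second part, $O(\rho^{1/2})$ for $(V(x)-V(y))\phi$, and $O(\ep\rho^{-3/2})$ for $\ep\,r\cdot\nabla V\phi$. Therefore
\be\label{b2}
|\kl H_\gamma\phi,\chi\kr|\leq\big(8\|\Theta\|+C\rho^{1/2}+C\ep\rho^{-3/2}\big)\|\chi\|_{(2)}.
\ee

A second estimate uses only one derivative of $\chi$. We move $\nabla_z$ to $\chi$ in the kinetic term, and note that $\|\nabla_r\phi\|$ and $\|(V(x)-V(y))\phi\|$ are $O(\rho^{-1})$. In the remaining term we use Hardy's inequality $\|\chi/|z|\|\leq2\|\nabla_z\chi\|$ and $\||z|\,r\cdot\nabla V\phi\|=O(\rho^{-2})$. This gives
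\be\label{b1}
|\kl H_\gamma\phi,\chi\kr|\leq C\big(\rho^{-1}+\ep\rho^{-2}\big)\|\chi\|_{(1)}.
\ee

For eq.~\eqref{uniform} we choose $\Phi=\eta(\zeta)\,\zeta\cdot b(r)$. Here $\eta=1$ for $|\zeta|\leq2$, and the vector field $b$ vanishes near $r=0$ and obeys $\int F\,\nabla\cdot b\neq0$. Then $\phi$ vanishes for $|z|<2\rho$, and for small $\rho$ it is an admissible test function even if $R=0$. Moreover, $J=4\pi\int F\,\nabla\cdot b$ is independent of $R$ and $\rho$. By eqs.~\eqref{static} and \eqref{J}--\eqref{b1} there is a $\rho_0\leq1$ such that, for $R\leq\rho\leq\rho_0$,
\be
\|\chi\|_{(2)}\geq\frac{\ep}{C(\ep+\rho^{3/2})},\qquad
\|\chi\|^2_{(1)}\geq\frac{\ep^2\rho}{C(\ep+\rho)^2}.
\ee
We let $\rho$ decrease to $R$ in the first inequality and take $\rho=\max(R,\rho_0\ep)$ in the second. With eq.~\eqref{red} this proves eq.~\eqref{uniform}.

For eq.~\eqref{asym} we take $\rho=R$ and keep $\Phi$ arbitrary, so that $J=4\pi\kl\Theta,nF\kr$. If the lower limit is finite, then $\Delta E\to0$ and hence $q\to0$ along a sequence that realizes it. Eqs.~\eqref{static}, \eqref{red}, \eqref{J} and \eqref{b2} bound the limit from below by $|J|/(8\|\Theta\|)$. The functions $\Theta$ are dense in $L^2(\mathbb R^6)$, because the symbol of $\nabla_\zeta\cdot\nabla_r$ vanishes only on a set of measure zero. The supremum over $\Phi$ is thus $(\pi/2)\|n\|\,\|F\|$. Finally, the Schwarz inequality gives $\|n\|^2\geq3/(4\pi)$.

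\sub{3}{Sensitivity to the zwitter parameter}
With the Bohr radius $a$ restored, eq.~\eqref{asym} reads, to leading order,
\be\label{final}
\frac{\Delta E}{|E_0|}\gtrsim\frac{\sqrt{21}}2\Big(\frac aR\Big)^{3/2}\sin^2\gamma.
\ee
A uniformly charged sphere with the charge radius of the proton has $R\approx1.1$~fm. The coefficient of $\sin^2\gamma$ is then about $2\cdot10^7$, compared with $2\bar f\leq10$ in eq.~\eqref{2}. Within the model, a given small upper limit on the width of hydrogen thus restricts $\sin^2\gamma$ more strongly by over six orders of magnitude.

We do not turn this into a new experimental number, for two reasons. The enhancement comes from a small admixture of momenta of the order $1/R$, for which real electrons are relativistic. If the charge is spread over the Compton length $a/137$ instead, the coefficient in eq.~\eqref{final} is about $4\cdot10^3$. Furthermore, $\Delta E$ is the standard deviation of the energy distribution. Its identification with a measured relaxation rate, used in ref.~\cite{W1}, needs a separate argument.

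\section{Conclusions and discussion}\label{s6}

The broadening of the zwitter ground state follows from the evolution equation without approximation. It holds for every regular unharmonic potential and every $\gamma\neq0$, and it cannot be avoided by states that fluctuate in time. For small $\gamma$ the width is at least $\sqrt{\sigma_2}\sin^2\gamma$, where $\sigma_2$ includes the simultaneous excitation of particle and mirror particle. For the even convex and the quartic potentials of sect.~\ref{s4} exactly static states exist and this is the true leading term. The proof of eq.~\eqref{3} uses only that $\Delta$ is real, antisymmetric, continuous and of polynomial growth. It applies to other interpolations of the form $H_W+\ep\Delta$ as well.

For the point Coulomb potential the estimate \eqref{2} has to be replaced. An arbitrarily small classical admixture either forces the wave function to vanish for $x=-y$ or makes the width infinite. No choice of $\gamma\neq0$ is compatible with a narrow hydrogen ground state. For an extended nucleus a narrow ground state requires $\sin^2\gamma\ll(R/a)^{3/2}$.

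Our results for hydrogen are lower bounds. We have not shown that low states exist in this case, nor that the constants in eqs.~\eqref{point} and \eqref{asym} are optimal. If no low state exists, the zwitter atom always reaches an excitation probability above $1/4$, which is a larger departure from quantum mechanics than the broadening. The existence of static states for general potentials in more than one dimension remains open.

\section*{APPENDIX A: STATIC EQUATION FOR CONVEX POTENTIALS}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We construct the map $S_\ep$ of eq.~\eqref{S}. Primes and upper indices in brackets denote derivatives with respect to $z$, and norms refer to $L^2(dz)$ at fixed $r$. For class (i) the function $U$ is odd in $z$ and in $r$, and
\be
U'=(1-\ep)\int_{z-r/2}^{z+r/2}ds\,V''(s)+\ep\,rV''(z).
\ee
For $r\geq0$ this implies, uniformly in $\ep$,
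\be\label{A2}
U'\geq\omega^2r,\quad zU\geq0,\quad|U^{(k)}|\leq C_{k+1}U'\ \ (k\geq2).
\ee

Let $g$ first be smooth, odd in both variables, and of compact support within $|z|<L$. We solve
\be\label{A3}
\partial_rf'=Uf-g,\qquad f(z,0)=f(L,r)=0.
\ee
This Goursat problem is equivalent to the Volterra equation $f=\int_L^zdz\int_0^rdr\,(Uf-g)$. Iteration gives a unique smooth solution on every rectangle with corner $(L,0)$. Uniqueness shows that $f=0$ for $z\geq L$ and that $f$ is even in $r$. The function $f(-z,r)$ solves the same differential equation and agrees with $f$ on the lines $z=0$ and $r=0$. By uniqueness for these data, $f$ is even in $z$, and so it vanishes for $|z|\geq L$. (A related symmetry of the stationary Wigner equation with inflow data is proven in ref.~\cite{LLS}.)

We now estimate $f$ for $r\geq0$. ``Bounded'' will mean bounded in terms of finitely many seminorms of $g$, independently of $L$ and $\ep$.

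For the decay in $z$ we multiply eq.~\eqref{A3} by $z^{2k}f'$,
\be
\tfrac12\partial_r\|z^kf'\|^2=-\tfrac12\int dz\,(z^{2k}U)'f^2-\int dz\,z^{2k}f'g.
\ee
The first term on the right is not positive by eq.~\eqref{A2}. Hence $\|z^kf'\|\leq\int_0^\infty dr\,\|z^kg\|$. Partial integration gives $\|z^kf\|\leq2\|z^{k+1}f'\|$, so that all $\|z^kf\|$ are bounded uniformly in $r$.

For the derivatives we define
\be\label{A5}
N_j=\|f^{(j)}\|^2,\quad I_j=\int dz\,U'(f^{(j)})^2\geq\omega^2rN_j.
\ee
Leibniz' rule and repeated partial integration give
\ba
&&\int dz\,f^{(j+1)}(Uf)^{(j)}=-\big(j+\tfrac12\big)I_j\nn\\
&&\qquad+\sum_{l<j}c_{jl}\int dz\,U^{(2j-2l+1)}(f^{(l)})^2,
\ea
with numerical coefficients $c_{jl}$. We differentiate eq.~\eqref{A3} $j$ times, multiply by $f^{(j+1)}$ and use eq.~\eqref{A2},
\be\label{A7}
\tfrac12\partial_rN_{j+1}+\big(j+\tfrac12\big)I_j\leq C\sum_{l<j}I_l+\|g^{(j)}\|N_{j+1}^{1/2}.
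\ee

We claim that for all integers $b,j\geq0$ the quantities
\be\label{A8}
\sup_r\,r^{2b}N_{j+1},\qquad\int_0^\infty dr\,r^{2b}I_j
\ee
are bounded. For $b=0$ we integrate eq.~\eqref{A7} over a finite interval starting at $r=0$, where $N_{j+1}=0$, and use induction in $j$. The right hand side grows only with the square root of $\sup N_{j+1}$, which gives bounds independent of the interval. For $b\geq1$ we multiply eq.~\eqref{A7} by $r^{2b}$ before integrating. By eq.~\eqref{A5} the additional term obeys
\be
b\,r^{2b-1}N_{j+1}\leq b\,\omega^{-2}r^{2b-2}I_{j+1}.
\ee
Its integral is bounded by the claim for $b-1$. The term involving $g$ is controlled by the claim for $b=0$. Induction in $j$ completes the step.

Thus $\|f^{(j)}\|$ decays faster than any power of $r$ for $j\geq1$. The same holds for $j=0$ because of $\|f\|^2\leq2\|zf\|\,\|f'\|$. Partial integration gives
\be
\|z^kf^{(j)}\|^2\leq C\,\|(1+z^2)^kf\|\sum_{l\leq2j}\|f^{(l)}\|,
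\ee
so that all $r^b\|z^kf^{(j)}\|$ are bounded.

Derivatives with respect to $r$ follow from
\be
\partial_rf=\int_{-\infty}^zdz\,(Uf-g)=-\int_z^\infty dz\,(Uf-g),
\ee
where the two forms agree because the integrand is odd in $z$. Integration maps odd Schwartz functions of $z$ continuously to Schwartz functions, and all derivatives of $U$ grow at most polynomially. Differentiating repeatedly in $r$ therefore bounds every seminorm of $f$ in ${\cal S}$. Since the functions $g$ of compact support are dense among those of the same parity, $S_\ep g=f$ extends with the same bounds.

\section*{APPENDIX B: POTENTIALS WITH A CONSERVED ENERGY}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

For $d=1$, smooth $V$ and $0<\gamma<\pi/2$ we consider
\be
\hat H=-c_1\partial_z^2-c_2\partial_z\partial_r-c_3\partial_r^2+G(z,r),
\ee
with constants $c_i$ and an arbitrary smooth function $G$. This contains the ansatz of ref.~\cite{W1}. Subtracting $c_2H_\gamma$ we may set $c_2=0$. The terms with one derivative in $[H_\gamma,\hat H]=0$ require $\partial_rG=2c_1\partial_zU$ and $\partial_zG=2c_3\partial_rU$, and hence
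\be
c_1\partial_z^2U=c_3\partial_r^2U.
\ee
We insert the expansion
\be
U=rV'+\kappa^2\Big(\frac{r^3}{24}V'''+\frac{r^5}{1920}V^{(5)}+\dots\Big).
\ee
The orders $r$ and $r^3$ yield
\be
(4c_1-\kappa^2c_3)V'''=0,\qquad(4c_1-c_3)V^{(5)}=0.
\ee
If $V^{(5)}$ does not vanish identically, both brackets vanish. For $\kappa^2\neq1$ this implies $c_1=c_3=0$ and constant $G$. Together with eq.~\eqref{quartic} we find that a conserved $\hat H$, other than a combination of $H_\gamma$ and a constant, exists precisely for polynomials of degree at most four.

\begin{thebibliography}{99}
\bibitem{W1} C.~Wetterich, {\em Quantum particles from classical probabilities in phase space}, arXiv:1003.0772.
\bibitem{W2} C.~Wetterich, {\em Zwitters: particles between quantum and classical}, arXiv:0911.1261.
\bibitem{WM} E.~Wigner, Phys. Rev. {\bf 40}, 749 (1932); J.~E.~Moyal, Proc. Cambridge Phil. Soc. {\bf 45}, 99 (1949).
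\bibitem{Elze} H.-T.~Elze, {\em Does quantum mechanics tell an atomistic spacetime?}, arXiv:0906.1101; H.-T.~Elze, G.~Gambarotta and F.~Vallone, {\em General linear dynamics -- quantum, classical or hybrid}, arXiv:1103.3589.
\bibitem{W3} C.~Wetterich, {\em Quantum observables for probabilistic classical particles}, arXiv:2607.13937.
\bibitem{Bon} D.~I.~Bondar, R.~Cabrera, R.~R.~Lompay, M.~Yu.~Ivanov and H.~A.~Rabitz, Phys. Rev. Lett. {\bf 109}, 190403 (2012).
\bibitem{PK} M.~Pl\'avala and M.~Kleinmann, {\em Generalized dynamical theories in phase space and the hydrogen atom}, arXiv:2212.12267.
\bibitem{JTD} L.~Jiang, D.~R.~Terno and O.~Dahlsten, {\em Unification of energy concepts in generalised phase space theories}, arXiv:2403.01398.
\bibitem{HK} J.~D.~Huber and M.~Kleinmann, {\em Certain quantum states already require quantum time evolution}, arXiv:2610.32937.
\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics} (Academic Press), vol.~I, sect.~VIII.10; vol.~II, sect.~X.4; vol.~IV, sect.~XIII.12.
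\bibitem{Ag} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Sim} B.~Simon, Ann. Phys. (N.Y.) {\bf 58}, 76 (1970); T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1966), ch.~VII.
\bibitem{LLS} R.~Li, T.~Lu and Z.~Sun, {\em Stationary Wigner equation with inflow boundary conditions: will a symmetric potential yield a symmetric solution?}, arXiv:1310.2383.
\end{thebibliography}

\end{document}
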